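\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cto}{\xrightarrow{\;\mathrm{c}\;}}

\begin{document}
\title{A Short Proof of Asymptotic Optimality\\ in Detecting an Odd Markov Arm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All but one of the arms of a rested Markov bandit share a transition matrix, and a learner who knows none of the matrices must find the exception. Karthik and Sundaresan determined how fast the least expected stopping time grows as the error probability vanishes, and gave a policy that comes arbitrarily close to this rate. We give a short, elementary proof of their theorem, for the same policy and under the same assumptions. The lower and upper bounds both follow from one estimate on a log-likelihood ratio at a deterministic time, valid for every policy. The only probabilistic inequality that we import is that of Azuma and Hoeffding. The proof also yields the exact growth rate of the policy's expected stopping time for each value of its exploration parameter.
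\end{abstract}

\section{Introduction}
We consider $K\geq 3$ arms, each carrying its own Markov chain on a common finite state space. One arm, the odd arm, has transition matrix $P_1$, and the others have transition matrix $P_2\neq P_1$. At each time, a learner advances one chain of its choice by a step and sees the result, while the other chains rest. Knowing neither matrix, the learner must stop and name the odd arm, with probability of error at most $\epsilon$. The main theorem of Karthik and Sundaresan \cite{KS} says that the least possible expected stopping time is asymptotic to $\log(1/\epsilon)/D^*$ for an explicit constant $D^*$, and that a specific policy $\pi^\star(L,\delta)$ approaches this rate. The theorem and the policy are theirs. This paper contributes a simpler proof.

\subsection{Prior Works on Odd Arm Identification}
The problem belongs to the sequential design of experiments of Chernoff \cite{Chernoff} and Albert \cite{Albert}. Vaidhiyan and Sundaresan \cite{VS} solved it for Poisson observations, using the ratio of an averaged likelihood to a maximised one, and Prabhu et al.\ \cite{Prabhu} treated exponential families. The policy of \cite{KS} combines this statistic with Albert's forced exploration. Restless arms were later studied in \cite{KS2,KS3}.

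The proof in \cite{KS}, the only proof of the theorem that we know of, has two separate halves. The lower bound follows Kaufmann et al.\ \cite{KCG} in evaluating an expected log-likelihood ratio at the stopping time, which calls for a Markov substitute for Wald's identity. For the upper bound, the test statistic is split into five terms, whose almost sure limits are found by the ergodic theorem and Varadhan's lemma. The increments of the statistic are then bounded, and a seven-term tail estimate gives uniform integrability.

\subsection{Prior Works on the Methods of Proof}
For neighbouring Markov problems, Moulos \cite{Moulos} obtains the substitute for Wald's identity from a renewal argument, and Sethi et al.\ \cite{Sethi} obtain it from the Poisson equation. Both argue their upper bounds separately. The bounds in \cite{Moulos} differ by a factor of four, and \cite{Sethi} concerns a single chain.

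We rely instead on two classical ideas. The first is to bound the probability of stopping early by a change of measure, as in \cite{Chernoff,Lai} and, for bandits, \cite{DK}. The second is the complete convergence of Hsu and Robbins \cite{HR}. The work closest to ours in method is that of Tartakovsky \cite{Tartakovsky}, who combines the two ideas for tests without arm selection, taking complete convergence of the log-likelihood ratios as a hypothesis. Here that convergence has to be proved under adaptive sampling. For independent observations, Garivier and Kaufmann \cite{GK} handle the corresponding step by summing the probabilities of bad events defined over windows of time, and Qin and Russo \cite{QR} by a related mode of convergence with an integrable convergence time.

\subsection{Contributions}
The simplifications are the following. No result of \cite{KS} is used.
\begin{enumerate}
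\item One estimate serves both bounds. The log-likelihood ratio $Z(n)$ of the truth against the best wrong hypothesis is exactly a continuous, homogeneous function of the transition counts. As a result, $Z(n)/n$ is close to a fixed function of the sampling frequencies, uniformly over all policies. Since $n$ is deterministic, no form of Wald's identity and no bound on increments is needed.
\item The Markov dependence is handled by linear algebra. A path enters and leaves each state equally often, up to one, a fact that \cite{KS} uses in expectation. Applied path by path, it makes the fluctuations of the counts a linear function of bounded-increment martingales, up to a bounded error. We need no ergodic theorem, mixing bound, renewal argument or large deviations theory.
\item The policy is analysed once. Complete convergence of a bounded sequence passes to its Ces\`aro means. Hence the usual consistency argument already bounds the expected stopping time, and there is no second pass for uniform integrability.
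\end{enumerate}
We also prove two facts that are implicit in \cite{KS}: the optimal sampling proportion is unique, and the limit of the normalised expected stopping time exists for each fixed $\delta$.

\subsection{Organisation}
Section \ref{sec:notations} fixes the model. Sections \ref{sec:lower} and \ref{sec:achievability} state the lower bound and the properties of the policy, and Section \ref{sec:main} deduces the theorem from them. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:summary} concludes.

\section{Notations and Preliminaries}\label{sec:notations}
Let $\cA=\{1,\ldots,K\}$, $K\geq3$, be the set of arms, and let $\cS$ be the finite state space. A \emph{configuration} is a triple $C=(h,P_1,P_2)$, where $h\in\cA$ and $P_1\neq P_2$ are irreducible, aperiodic transition matrices on $\cS$. Their stationary distributions $\mu_1,\mu_2$ are unique and strictly positive. Put $Q_k(i,j)=\mu_k(i)P_k(j|i)$ for $k=1,2$. We write $(P^a,Q^a)$ for $(P_1,Q_1)$ if $a=h$, and for $(P_2,Q_2)$ otherwise. Under $C$, the arms are independent Markov chains with a common initial law $\nu$, and arm $a$ has transition matrix $P^a$. For a matrix $V$, we write $V(i)=\sum_jV(i,j)$. The norm $\|\cdot\|$ is the largest modulus of an entry. We take $0^0=1$, and a term with weight zero in a sum is zero.

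At time $n=1,2,\ldots$, a policy $\pi$ selects an arm $A_n$ and sees the next unobserved state of that arm. At some time $\tau=\tau(\pi)$ it stops and declares an arm $I$. Its choices may be randomised and may depend on the past, but not on $C$. (Time starts at $0$ in \cite{KS}, which shifts $\tau$ by one.) Probabilities and expectations under $C$ are written $\PP_C$ and $\EE_C$, the policy being understood. The class $\Pi(\epsilon)$ consists of the policies that, under every configuration, stop and declare the odd arm with probability at least $1-\epsilon$.

For the analysis, every policy goes on selecting arms after time $\tau$, so that the following quantities are defined for all $n$. Let $N_a(n)$ be the number of selections of arm $a$ up to time $n$, and let $w_n(a)=N_a(n)/n$. Let $W_n^a(i,j)$ be the number of transitions from $i$ to $j$ seen on arm $a$ up to time $n$. The likelihood of the observed transitions is
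\begin{equation}
f_n(C)=\prod_{a\in\cA}\ \prod_{i,j\in\cS}P^a(j|i)^{W_n^a(i,j)}.
\end{equation}
For $g\in\cA$, let $\hat f_n(g)$ be the maximum of $f_n(g,P,P')$ over all pairs of transition matrices $(P,P')$. Let $\bar f_n(g)$ be its average when the $2|\cS|$ rows of $P$ and $P'$ are independent and uniform on the probability simplex, and let $\bar\PP_g$ be the same average of the measures $\PP_{(g,P,P')}$.

The \emph{record} at time $n$ lists the selections, the observations and the declaration, if any, made up to that time. Its probability under $C$ is $f_n(C)$ times a factor that accounts for $\nu$ and for the choices of the policy, and this factor does not involve $C$. Summing over the finitely many records, we get, for every event $E$ determined by the record at time $n$,
\begin{equation}\label{eq:com}
f_n(C)\leq t\,\bar f_n(g)\ \text{ on }E\quad\Longrightarrow\quad \PP_C(E)\leq t\,\bar\PP_g(E).
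\end{equation}

We use the Azuma--Hoeffding inequality \cite{Azuma} in the following form. If $(S_n)$ is a martingale with $S_0=0$ and $|S_n-S_{n-1}|\leq1$, then
\begin{equation}\label{eq:azuma}
\PP(|S_n|\geq xn)\leq 2e^{-x^2n/2}\qquad\text{for all }x>0.
\end{equation}

Call a sequence of events $(E_n)$ \emph{rare} if $\sum_n\PP_C(E_n)<\infty$, that is, if the number of them that occur has finite mean. A sequence $(Y_n)$ \emph{converges completely} to a constant $y$, written $Y_n\cto y$, if the events $\{\|Y_n-y\|>\eta\}$ are rare for every $\eta>0$. A finite union of rare sequences is rare. Complete convergence is therefore preserved by finite sums and by changes on rare events. It is also preserved by maps that are continuous at the limit.

\section{The Lower Bound}\label{sec:lower}
Fix a configuration $C=(h,P_1,P_2)$, and let $\kappa=(K-2)/(K-1)$. Write $D(P\|P'|\mu)=\sum_{i,j}\mu(i)P(j|i)\log\frac{P(j|i)}{P'(j|i)}$. For $\lambda\in[0,1]$, define
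\begin{align}
R_\lambda(j|i)&=\frac{\lambda\mu_1(i)P_1(j|i)+\kappa(1-\lambda)\mu_2(i)P_2(j|i)}{\lambda\mu_1(i)+\kappa(1-\lambda)\mu_2(i)},\label{eq:R}\\
\varphi(\lambda)&=\lambda\,D(P_1\|R_\lambda|\mu_1)+\kappa(1-\lambda)\,D(P_2\|R_\lambda|\mu_2).\label{eq:phi}
\end{align}
The constant of \cite{KS} is $D^*=D^*(h,P_1,P_2)=\max_{0\leq\lambda\leq1}\varphi(\lambda)$.

Our analysis rests on the process
\begin{equation}
Z(n)=\min_{g\neq h}\ \log\frac{f_n(C)}{\hat f_n(g)}.
\end{equation}
To describe its growth, define, for $x,y\geq0$ and for a distribution $w$ on $\cA$,
\begin{align}
\Phi(x,y)&=\min_P\big\{x\,D(P_1\|P|\mu_1)+y\,D(P_2\|P|\mu_2)\big\},\label{eq:Phi}\\
F(w)&=\min_{g\neq h}\ \Phi\big(w(h),\,1-w(h)-w(g)\big),
\end{align}
where $P$ ranges over all transition matrices. Let $u_g(\lambda)$ be the distribution on $\cA$ that gives mass $\lambda$ to $g$ and mass $(1-\lambda)/(K-1)$ to each other arm.

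\begin{prop}\label{prop:key}
(a) The function $F$ is continuous, and $F(u_h(\lambda))=\varphi(\lambda)$. There is $c>0$ such that $c\min_aw(a)\leq F(w)\leq D^*$ for all $w$.

(b) For every $\eta>0$ there are $\beta,\theta>0$ such that, for every policy and every $n\geq1$,
\begin{equation}
\PP_C\big(|Z(n)/n-F(w_n)|>\eta\big)\leq\beta e^{-\theta n}.
\end{equation}
\end{prop}

Thus no policy makes $Z(n)$ grow at a rate above $D^*$. The next proposition turns any such limit on the rate into a lower bound on the stopping time. We state it for a family of policies because we shall use it twice.

\begin{prop}\label{prop:lower}
Let $\Gamma$ be a family of policies, and let $d>0$ be such that $\sup_{\pi\in\Gamma}\PP_C(Z(n)>xn)\to0$ for every $x>d$. Then
\begin{equation}
\liminf_{\epsilon\downarrow0}\ \inf_{\pi\in\Gamma\cap\Pi(\epsilon)}\frac{\EE_C[\tau(\pi)]}{\log(1/\epsilon)}\geq\frac1d.
\end{equation}
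In particular, by Proposition \ref{prop:key}, this holds for the family of all policies with $d=D^*$.
\end{prop}

The proof changes measure to the mixtures $\bar\PP_g$. It does not have to locate a least favourable alternative, and zeros in $P_1$ or $P_2$ need no separate treatment. The two propositions are proved in Sections \ref{pf:key} and \ref{pf:lower}.

\section{Achievability}\label{sec:achievability}
\subsection{The Policy $\pi^\star(L,\delta)$}
We recall the policy of \cite{KS}. Its modified generalised likelihood ratio statistic for arm $g$ is
\begin{equation}
M_g(n)=\min_{g'\neq g}\ \log\frac{\bar f_n(g)}{\hat f_n(g')}.
\end{equation}
Fix $L\geq1$ and $\delta\in(0,1)$. The policy selects each arm once, and then does the following at each time $n\geq K$.
\begin{enumerate}
\item It finds an arm $g=h^*(n)$ that maximises $M_g(n)$, breaking ties at random.
\item If $M_g(n)\geq\log((K-1)L)$, it stops and declares $g$.
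\item Otherwise, it estimates $P_1$ and $P_2$ by normalising the rows of $W_n^g$ and of $\sum_{a\neq g}W_n^a$ respectively. It finds a maximiser $\hat\lambda_n$ of \eqref{eq:phi}, computed from these estimates and their stationary distributions. It then draws $A_{n+1}$ from
\begin{equation}\label{eq:p}
p_{n+1}(a)=\frac\delta K+(1-\delta)\,u_g(\hat\lambda_n)(a),\qquad a\in\cA.
\end{equation}
\end{enumerate}
A row without data may be filled with any probability vector. If a stationary distribution or a maximiser is not unique, any one may be used. We ask only that the rule for these choices not involve $L$. After time $\tau$, we let the policy go on sampling by steps 1 and 3. The law of the selections and observations then does not depend on $L$.

\subsection{Performance of $\pi^\star(L,\delta)$}
Lemma \ref{lem:max} below shows that $\varphi$ has a unique maximiser $\lambda^*$. Put
\begin{equation}
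\lambda^*_\delta=\frac\delta K+(1-\delta)\lambda^*,\qquad D^*_\delta=\varphi(\lambda^*_\delta).
\end{equation}
Since $0<\lambda_\delta^*<1$, Proposition \ref{prop:key}(a) gives $D_\delta^*>0$. The next three propositions concern the drift of $Z(n)$, the probability of error, and the expected stopping time.

\begin{prop}\label{prop:drift}
Under $\pi^\star(L,\delta)$, we have $Z(n)/n\cto D_\delta^*$.
\end{prop}

\begin{prop}\label{prop:error}
For all $L\geq1$ and $\delta\in(0,1)$, we have $\pi^\star(L,\delta)\in\Pi(1/L)$.
\end{prop}

\begin{prop}\label{prop:time}
For every $\delta\in(0,1)$,
\begin{equation}
\lim_{L\to\infty}\frac{\EE_C[\tau(\pi^\star(L,\delta))]}{\log L}=\frac1{D_\delta^*}.
\end{equation}
\end{prop}

In view of Proposition \ref{prop:key}, finding the drift amounts to finding the limit of $w_n$. The error bound is the standard consequence of \eqref{eq:com}, as in \cite{VS,KS}. The upper bound on the stopping time comes from counting the times at which the statistic lags behind its drift. The proofs are in Sections \ref{pf:drift}--\ref{pf:time}.

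\section{The Main Result}\label{sec:main}
\begin{thrm}[Karthik and Sundaresan \cite{KS}]
Let $K\geq3$, and let $C=(h,P_1,P_2)$ be a configuration. Let $\epsilon_n\in(0,1)$ tend to $0$, and put $L_n=1/\epsilon_n$. Then $\pi^\star(L_n,\delta)\in\Pi(\epsilon_n)$ for all $n$ and all $\delta\in(0,1)$, and
\begin{equation}
\lim_{n\to\infty}\ \inf_{\pi\in\Pi(\epsilon_n)}\frac{\EE_C[\tau(\pi)]}{\log L_n}
=\lim_{\delta\downarrow0}\ \lim_{n\to\infty}\frac{\EE_C[\tau(\pi^\star(L_n,\delta))]}{\log L_n}
=\frac1{D^*(h,P_1,P_2)}.
\end{equation}
\end{thrm}
\begin{IEEEproof}
The first claim is Proposition \ref{prop:error}. By Proposition \ref{prop:time}, the inner limit in the middle expression is $1/D^*_\delta$. This tends to $1/D^*$ as $\delta\downarrow0$, because $\varphi$ is continuous. It follows that the infimum on the left has limit superior at most $1/D^*$. Its limit inferior is at least $1/D^*$ by Proposition \ref{prop:lower}.
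\end{IEEEproof}

\section{Proofs of the Main Results}\label{sec:proofs}
\subsection{Proof of Proposition \ref{prop:key}}\label{pf:key}
We first show that the sampling frequencies determine the transition counts to first order.

\begin{lemma}\label{lem:counts}
For every $\eta>0$ there are $\beta,\theta>0$ such that, for every policy and every $n\geq1$,
\[
\PP_C\Big(\max_{a}\big\|W_n^a/n-w_n(a)Q^a\big\|>\eta\Big)\leq\beta e^{-\theta n}.
\]
\end{lemma}
\begin{IEEEproof}
Fix $a$. Let $T$ be the linear map that sends a real matrix $V$ to the three groups of numbers
\[
\Big(V(i,j)-V(i)P^a(j|i)\Big)_{i,j\in\cS},\qquad\Big(\sum_iV(i,j)-V(j)\Big)_{j\in\cS},\qquad\sum_{i,j}V(i,j).
\]
Suppose that $TV=0$. By the first two groups, the vector $(V(i))_i$ is invariant under $P^a$, so by irreducibility it is a multiple of the stationary distribution. By the third group it is zero, and the first then gives $V=0$. Thus $T$ is injective, and there is a constant $\gamma$ with $\|V\|\leq\gamma\|TV\|$ for all $V$.

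Take $V=W_n^a-N_a(n)Q^a$, and note that $TQ^a=(0,0,1)$. The second group of $TV$ has entries in $\{-1,0,1\}$, since it counts the entries into a state minus the exits from it along one path. The third is $-1$ or $0$, since the path has $\max\{N_a(n)-1,0\}$ transitions. The first is
\[
S_n(i,j)=W_n^a(i,j)-W_n^a(i)P^a(j|i).
\]
Therefore $\|W_n^a-N_a(n)Q^a\|\leq\gamma(1+\|S_n\|)$.

Now $S_n(i,j)$ changes only when arm $a$ is selected after last being seen in state $i$. It then changes by $1_{\{\text{the new state is }j\}}-P^a(j|i)$, which has modulus at most $1$ and mean zero given the past and the selection. So $S_n(i,j)$ is a martingale under every policy. The lemma follows from \eqref{eq:azuma} and a union bound over $a,i,j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:key}]
For a nonnegative matrix $V$, let
\[
H(V)=\sum_iV(i)\log V(i)-\sum_{i,j}V(i,j)\log V(i,j).
\]
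This function is continuous, also where entries vanish, and $H(tV)=tH(V)$ for $t\geq0$. Nonnegativity of relative entropy, applied to each row, gives
\begin{equation}\label{eq:gibbs}
H(V)=\min_P\sum_{i,j}V(i,j)\log\frac1{P(j|i)}.
\end{equation}
The minimum is attained by normalising the rows of $V$, and the minimiser is unique if all the row sums are positive. Taking $V=xQ_1+yQ_2$, we obtain
\begin{equation}\label{eq:PhiH}
\Phi(x,y)=H(xQ_1+yQ_2)-xH(Q_1)-yH(Q_2),\qquad\varphi(\lambda)=\Phi(\lambda,\kappa(1-\lambda)).
\end{equation}
Moreover, $R_\lambda$ is the unique minimiser in \eqref{eq:Phi} at $(x,y)=(\lambda,\kappa(1-\lambda))$.

(a) The first two claims follow from \eqref{eq:PhiH}. By \eqref{eq:Phi}, $\Phi$ is homogeneous and nondecreasing in each argument, and $c=\Phi(1,1)$ is positive because $P_1\neq P_2$. Since $K\geq3$, both $w(h)$ and $1-w(h)-w(g)$ are at least $\min_aw(a)$, so $F(w)\geq c\min_aw(a)$. Some $g\neq h$ has $w(g)\geq(1-w(h))/(K-1)$, so $F(w)\leq\varphi(w(h))\leq D^*$.

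(b) By \eqref{eq:gibbs}, $-\log\hat f_n(g)=H(W_n^g)+H(\sum_{a\neq g}W_n^a)$. Hence, almost surely, $Z(n)=\Psi(W_n^1,\ldots,W_n^K)$, where
\[
\Psi(V^1,\ldots,V^K)=\sum_a\ \sum_{i,j:\,P^a(j|i)>0}V^a(i,j)\log P^a(j|i)+\min_{g\neq h}\Big[H(V^g)+H\Big(\sum_{a\neq g}V^a\Big)\Big].
\]
At $V^a=w(a)Q^a$, the first term is $-w(h)H(Q_1)-(1-w(h))H(Q_2)$, and the bracket is
\[
w(g)H(Q_2)+H\big(w(h)Q_1+(1-w(h)-w(g))Q_2\big).
\]
By \eqref{eq:PhiH}, the value of $\Psi$ there is $F(w)$. Since $\Psi$ is homogeneous, we get
\[
Z(n)/n-F(w_n)=\Psi\big((W_n^a/n)_a\big)-\Psi\big((w_n(a)Q^a)_a\big).
\]
The function $\Psi$ is uniformly continuous on the compact set of arguments with entries in $[0,1]$, so Lemma \ref{lem:counts} gives the claim.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{pf:lower}
The following comparison is standard in universal coding (see, e.g., \cite[Chs.~11 and 13]{CT}). Put $r_n=2|\cS|^2\log(n+1)$.

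\begin{lemma}\label{lem:mix}
For all $g$ and $n$, we have $\bar f_n(g)\leq\hat f_n(g)\leq e^{r_n}\bar f_n(g)$.
\end{lemma}
\begin{IEEEproof}
The first inequality is clear. Let $s=|\cS|$. The likelihood $f_n(g,P,P')$ has one factor $\prod_jq_j^{k_j}$ for each of the $2s$ rows $q$ of $P$ and $P'$, where $k=\sum_jk_j\leq n$. This factor is at most $(\prod_jk_j!)/k!$, because a multinomial probability is at most $1$. By the Dirichlet integral, its average over a uniform $q$ is
\[
\frac{(s-1)!\,\prod_jk_j!}{(k+s-1)!}=\binom{k+s-1}{s-1}^{-1}\frac{\prod_jk_j!}{k!}\geq(n+1)^{-s}\,\frac{\prod_jk_j!}{k!}.
\]
Multiplying over the rows gives the second inequality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:lower}]
Fix $y>x>d$, and let $n=\lfloor\log(1/\epsilon)/y\rfloor$, so that $\epsilon\leq e^{-yn}$. Let $\pi\in\Gamma\cap\Pi(\epsilon)$. If $\tau\leq n$, then either the declaration is wrong, or $Z(n)>xn$, or one of the events
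\[
E_g=\big\{\tau\leq n,\ I=h,\ f_n(C)\leq e^{xn}\hat f_n(g)\big\},\qquad g\neq h,
\]
occurs. Almost every pair $(P,P')$ in the average defining $\bar\PP_g$ consists of two distinct, strictly positive matrices. For such a pair, $(g,P,P')$ is a configuration under which declaring $h$ is an error. Hence $\bar\PP_g(E_g)\leq\epsilon$. Lemma \ref{lem:mix} and \eqref{eq:com} now give $\PP_C(E_g)\leq e^{xn+r_n}\epsilon$, and so
\[
\PP_C(\tau\leq n)\leq\epsilon+\PP_C(Z(n)>xn)+(K-1)e^{r_n-(y-x)n}.
\]
As $\epsilon\downarrow0$, the right-hand side tends to $0$ uniformly in $\pi$. Since $\EE_C[\tau]\geq n\,\PP_C(\tau>n)$, the limit inferior in the proposition is at least $1/y$. Let $y\downarrow d$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:drift}}\label{pf:drift}
We need one lemma on the maximiser of $\varphi$ and one on averages.

\begin{lemma}\label{lem:max}
The function $\varphi$ has a unique maximiser $\lambda^*$. Further, let $\hat\varphi$ be formed as in \eqref{eq:phi} from transition matrices $\hat P_1,\hat P_2$ and any of their stationary distributions $\hat\mu_1,\hat\mu_2$, and let $\hat\lambda$ be any maximiser of $\hat\varphi$. Then $\hat\lambda\to\lambda^*$ as $(\hat P_1,\hat P_2)\to(P_1,P_2)$, uniformly over these choices.
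\end{lemma}
\begin{IEEEproof}
In each row of \eqref{eq:R}, the weight on $P_1$ increases strictly with $\lambda$. As $P_1\neq P_2$, the matrices $R_\lambda$ are therefore distinct. Suppose that $\lambda\neq\lambda'$ both maximise $\varphi$, and let $m\in(0,1)$ be their midpoint. The affine function
\[
\ell(t)=t\,D(P_1\|R_m|\mu_1)+\kappa(1-t)\,D(P_2\|R_m|\mu_2)
\]
exceeds $\varphi(t)$ for $t\neq m$, because $R_t$ is the unique minimiser in \eqref{eq:Phi}. Hence $\varphi(m)=\ell(m)=(\ell(\lambda)+\ell(\lambda'))/2>D^*$, a contradiction.

Next, take any sequence of choices with $\hat P_k\to P_k$ for $k=1,2$. Every limit point of $\hat\mu_k$ is stationary for $P_k$, so $\hat\mu_k\to\mu_k$. Formula \eqref{eq:PhiH} holds for the hatted quantities as well, so $\hat\varphi\to\varphi$ uniformly on $[0,1]$. Every limit point of $\hat\lambda$ thus maximises $\varphi$, and equals $\lambda^*$.
\end{IEEEproof}

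\begin{lemma}\label{lem:cesaro}
If $Y_n\in[0,1]$ and $Y_n\cto y$, then $\frac1n\sum_{t=1}^nY_t\cto y$.
\end{lemma}
\begin{IEEEproof}
Fix $\eta>0$. The number $B$ of times $t$ with $|Y_t-y|>\eta$ has finite mean. The $n$th average is within $\eta+B/n$ of $y$. It is therefore more than $2\eta$ away from $y$ for at most $B/\eta$ values of $n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:drift}]
Let $p_n$ be the distribution from which $A_n$ is drawn, given by \eqref{eq:p} for $n>K$. For each $a$, the process $N_a(n)-\sum_{t\leq n}p_t(a)$ is a martingale with increments of modulus at most $1$. By \eqref{eq:azuma},
\begin{equation}\label{eq:track}
w_n-\frac1n\sum_{t=1}^np_t\cto0.
\end{equation}
Since $p_t(a)\geq\delta/K$ for $t>K$, it follows that, outside rare events,
\begin{equation}\label{eq:explore}
\min_aw_n(a)\geq\frac{\delta}{2K}.
\end{equation}

We next show that $h^*(n)=h$ outside rare events. Lemma \ref{lem:mix} gives $\bar f_n(h)\geq e^{-r_n}f_n(C)$, so
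\begin{equation}\label{eq:MZ}
M_h(n)\geq Z(n)-r_n.
\end{equation}
By \eqref{eq:explore} and Proposition \ref{prop:key}, outside rare events we have $Z(n)\geq c\delta n/(4K)>r_n$, and hence $M_h(n)>0$. In that case every $g\neq h$ satisfies
\[
\bar f_n(g)\leq\hat f_n(g)<\bar f_n(h)\leq\hat f_n(h),
\]
so that $M_g(n)<0$. Thus $h^*(n)=h$.

Lemma \ref{lem:counts} and \eqref{eq:explore} give
\[
\frac{W_n^h}{N_h(n)}\cto Q_1,\qquad\frac{\sum_{a\neq h}W_n^a}{n-N_h(n)}\cto Q_2.
\]
Normalisation of rows is continuous at $Q_k$ and maps it to $P_k$. Since $h^*(n)=h$ outside rare events, the policy's estimates converge completely to $P_1$ and $P_2$. By Lemma \ref{lem:max}, $\hat\lambda_n\cto\lambda^*$, and so $p_n\cto u_h(\lambda_\delta^*)$ by \eqref{eq:p}. Lemma \ref{lem:cesaro} and \eqref{eq:track} then give $w_n\cto u_h(\lambda_\delta^*)$. Finally, Proposition \ref{prop:key} gives $Z(n)/n\cto F(u_h(\lambda^*_\delta))=D_\delta^*$.
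\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:error}}\label{pf:error}
\begin{IEEEproof}
Let $C=(h,P_1,P_2)$ be any configuration. By Proposition \ref{prop:drift} and \eqref{eq:MZ}, $M_h(n)\to\infty$ almost surely, so the policy stops almost surely. For $g\neq h$, on the event $\{\tau=n,\,I=g\}$, the stopping rule gives $f_n(C)\leq\hat f_n(h)\leq\bar f_n(g)/((K-1)L)$. By \eqref{eq:com},
\[
\PP_C(\tau<\infty,\ I\neq h)\leq\sum_{g\neq h}\ \sum_{n}\frac{\bar\PP_g(\tau=n,\,I=g)}{(K-1)L}\leq\frac1L.
\]
Hence $\pi^\star(L,\delta)\in\Pi(1/L)$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:time}}\label{pf:time}
\begin{IEEEproof}
Fix $0<d<D_\delta^*$, and let $B$ be the number of times $n\geq K$ with $M_h(n)<dn$. The law of $B$ does not depend on $L$, and $\EE_C[B]<\infty$ by Proposition \ref{prop:drift} and \eqref{eq:MZ}. Put $b=\log((K-1)L)$. If $K\leq n<\tau$, then $M_h(n)<b$, so either $n<b/d$ or $n$ is counted by $B$. Therefore
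\[
\tau\leq K+\frac bd+B.
\]
Take expectations, divide by $\log L$, and let $L\to\infty$ and then $d\uparrow D_\delta^*$. This shows that the limit superior is at most $1/D^*_\delta$.

For the limit inferior, let $\Gamma=\{\pi^\star(L,\delta):L\geq1\}$. The law of $Z(n)$ is the same under all of these policies, so by Proposition \ref{prop:drift} the hypothesis of Proposition \ref{prop:lower} holds with $d=D_\delta^*$. Since $\pi^\star(L,\delta)\in\Gamma\cap\Pi(1/L)$, the limit inferior is at least $1/D_\delta^*$.
\end{IEEEproof}

\begin{remark}
The result is insensitive to the conventions in the definition of $\Pi(\epsilon)$. The lower bound uses only the probability of a wrong declaration, and only under $C$ and under configurations with strictly positive matrices. The bound $1/L$ on the probability of a wrong declaration by $\pi^\star(L,\delta)$ holds for all transition matrices, including reducible ones.
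\end{remark}

\section{Summary}\label{sec:summary}
We have reproved the theorem of Karthik and Sundaresan from a single estimate: under any policy, $Z(n)/n$ is close to $F(w_n)$, except with exponentially small probability. Since $F\leq D^*$, a change of measure at a deterministic time gives the lower bound. Under $\pi^\star(L,\delta)$, the quantity $F(w_n)$ converges completely to $D^*_\delta$, and counting the exceptional times gives the upper bound. The estimate relies on the observations from each arm forming one unbroken path of its chain, and we make no claim about restless arms.

\end{document}
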